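\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal L}
\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}

\begin{document}
\title{\textbf{Nonlocal Filtration Equations on Bounded Domains\\ Uniqueness, Initial Traces and Optimal Upper Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu+\A F(u)=0$ in a bounded domain with zero Dirichlet conditions. Here $\A$ is a symmetric sub-Markovian operator, for instance any of the usual fractional Laplacians, and $F$ is an arbitrary continuous nondecreasing function. Bonforte and V\'azquez constructed minimal weak dual solutions for power-like $F$, and uniqueness without minimality was left open. We prove that every nonnegative weak dual solution is determined by its initial trace. The sign condition cannot be removed: for $F(u)=|u|^{m-1}u$ with $m\neq1$ there are infinitely many weak dual solutions with zero initial datum.

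We also find necessary and sufficient conditions on $F$ for the two basic upper estimates. The absolute bound holds exactly when $\int^\infty\rd r/F<\infty$. The weighted smoothing effect holds exactly when $\int^\infty F^{-q}\rd r<\infty$, with $q=(N+\gamma)/(N+\gamma-2s)$, where $2s$ is the order of $\A$ and $\gamma$ its boundary exponent. Under the second condition we classify all nonnegative solutions.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is concerned with uniqueness and boundedness for the filtration equation
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\qquad\mbox{in }Q_T=(0,T)\times\Omega,
\end{equation}
where $\Omega\subset\RR^N$ is a bounded domain and $F$ is nondecreasing. The linear operator $\A$ may be nonlocal, and it carries homogeneous Dirichlet conditions.

Bonforte and V\'azquez \cite{BV} treated \eqref{eq} through the dual equation $\partial_t\A^{-1}u=-F(u)$. They assumed that $F$ is convex and behaves like superlinear powers. For nonnegative data integrable against a power of the distance to the boundary, they constructed a weak dual solution by approximation from below, and showed that it does not depend on the approximation. They also proved absolute upper bounds and weighted smoothing effects for it. Whether other weak dual solutions exist was not decided. The question is recorded as open in \cite[Section 2.3]{BFM}, and the later theory is developed for the minimal solution, see \cite{BII,BFM,HJX}.

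More is known for the Laplacian. Pierre \cite{P} used potentials to prove uniqueness with measure data, among solutions that are bounded at positive times. Dahlberg and Kenig \cite{DK1} classified the continuous nonnegative solutions in a cylinder for $F$ of porous medium type. They also proved that nonnegative distributional solutions of the porous medium equation are continuous \cite{DK2}. For nonlocal operators in the whole space, uniqueness is known for bounded integrable solutions \cite{DTEJ}, and for power nonlinearities with measure data \cite{GMP,RC}. The upper bounds obtained by the Green function method \cite{BV,BE,BII} rely on time monotonicity estimates of B\'enilan--Crandall type, which are not available for a general $F$. An integral criterion for the smoothing effect, for the Laplacian and unweighted data, is due to B\'enilan and Berger \cite{BB}.

Our results require no convexity, growth condition or strict monotonicity of $F$.
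\begin{enumerate}
\item[(a)] Nonnegative weak dual solutions are unique, even when they are unbounded and the initial trace is not the potential of a function (Theorem \ref{thm.uniq}).
\item[(b)] Uniqueness fails among solutions of either sign, for every power other than the linear one (Theorem \ref{thm.wild}). This is new to our knowledge even for the classical porous medium equation.
\item[(c)] The weighted smoothing effect and the absolute bound are each characterized by an integral condition on $F$, with quantitative estimates (Theorems \ref{thm.smooth}, \ref{thm.sharp} and \ref{thm.abs}).
\item[(d)] Under the first of these conditions, nonnegative solutions with finite trace correspond one to one to integrable supermedian functions. There is exactly one further solution if the second condition holds, and none otherwise (Theorem \ref{thm.trace}).
\end{enumerate}

The plan is as follows. Sections \ref{sec.ass} and \ref{sec.def} contain the assumptions and the statements about uniqueness. Section \ref{sec.mild} recalls the semigroup solutions. Section \ref{sec.mp} proves a maximum principle for potentials, from which uniqueness follows in Section \ref{sec.uniq}. The upper bounds occupy Sections \ref{sec.smooth} and \ref{sec.abs}. The classification is proved in Section \ref{sec.trace} and non-uniqueness in Section \ref{sec.wild}. The linear lemmas are proved in the Appendix, and some comments close the paper.

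Let us separate what is new from what is borrowed. Comparing potentials goes back to \cite{P}. In place of the duality argument used there, we follow in time the energy of an obstacle problem. The Lewy--Stampacchia inequality then makes a one-sided bound sufficient, and no regularity theory is needed. The upper bounds combine this maximum principle with the methods of Nash and De Giorgi. The counterexample is obtained by convex integration with a staircase laminate. This device was introduced by Faraco \cite{Fa}, and it was applied to very weak solutions of elliptic equations in \cite{AFS,CT}.

\section{Assumptions and notations}\label{sec.ass}

Throughout, $\Omega$ is a bounded $C^2$ domain, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $0<s\le1$ and $N>2s$.

\medskip\noindent$\bullet$ \textbf{On $F$.} The function $F:\RR\to\RR$ is continuous and nondecreasing, and $F(0)=0$.

\medskip\noindent$\bullet$ \textbf{On $\A$.} As in \cite{BV}, $\A$ is densely defined and $m$-accretive in $L^1(\Omega)$, and $P_t={\rm e}^{-t\A}$ satisfies $0\le P_tf\le1$ whenever $0\le f\le1$. It has a left inverse
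\[
Gf(x)=\int_\Omega\K(x,y)f(y)\rd y,\qquad \K(x,y)=\K(y,x).
\]
Symmetry is not listed among the hypotheses of \cite{BV}, but it is used in the proofs there. Put
\[
\K_\gamma(x,y)=\frac1{|x-y|^{N-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma .
\]
We keep the labels of \cite{BV} for the following conditions, listed in increasing strength, with $\gamma\in(0,1]$:
\begin{gather}
0\le\K\le c_1\K_0,\tag{K1}\\
c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\K(x,y)\le c_1\K_\gamma(x,y),\tag{K2}\\
c_0\K_\gamma\le\K\le c_1\K_\gamma.\tag{K4}
\end{gather}
\emph{Unless stated otherwise, we assume either {\rm(K2)}, or only {\rm(K1)}, and in the latter case we set $\gamma=0$.} Condition (K4) holds for the Laplacian and the spectral fractional Laplacian ($\gamma=1$), for the restricted one ($\gamma=s$), and for the censored one ($\gamma=2s-1$, $s>1/2$). See \cite[Section 2.2]{BII}.

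\medskip\noindent\textbf{Notations.} Let $\Phi=G\delta^\gamma$ if $\gamma>0$, and $\Phi=1$ if $\gamma=0$. Since $\delta(y)\le\delta(x)+|x-y|$, we have
\begin{equation}\label{ker}
\K(x,y)\,\delta(y)^\gamma\le C\,\delta(x)^\gamma|x-y|^{2s-N}.
\end{equation}
Hence $\Phi\asymp\delta^\gamma$ and $G\Phi\le C\Phi$. So $G$ is bounded on $X=L^1(\Omega,\Phi\rd x)$, which is the space of data of \cite{BV}, and it is also bounded on every $L^p(\Omega)$. We write $|B|_\Phi=\int_B\Phi$, $E(f)=\int f\,Gf$, and
\[
\mathcal D=\{f:\ 0\le f\le C\Phi\mbox{ for some }C\},\qquad D=N+\gamma,\qquad q=\frac D{D-2s}.
\]
For $k>0$ let
\[
I_q(k)=\int_k^\infty\frac{\rd r}{F(r)^q},\qquad I_1(k)=\int_k^\infty\frac{\rd r}{F(r)},
\]
with the convention $1/0=\infty$. The two conditions on $F$ mentioned in the introduction are
\[
{\rm(S)}\quad I_q(k)<\infty\mbox{ for some }k,\qquad\qquad{\rm(O)}\quad I_1(k)<\infty\mbox{ for some }k.
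\]
The second is Osgood's condition, and it implies the first. Inequalities between functions hold almost everywhere.

\subsection{Some facts about the linear operator}

The following lemmas are proved in the Appendix. The first three are standard in potential theory.

\begin{lem}\label{lem.lin}
$G$ is a two-sided inverse of $\A$. It is injective on $X$ and positive definite on $L^2(\Omega)$. The operators $P_t$ extend to a strongly continuous contraction semigroup on $X$, and for $f\in X$
\begin{equation}\label{GP}
G(f-P_tf)=Gf-P_tGf=\int_0^tP_\tau f\rd\tau .
\end{equation}
\end{lem}

\begin{lem}[Kato's inequality]\label{lem.kato}
If $f\in L^1(\Omega)$, $c\ge0$ and $\one_{\{Gf>c\}}\le\theta\le\one_{\{Gf\ge c\}}$, then $(Gf-c)_+\le G(\theta f)$.
\end{lem}

\begin{lem}[Obstacle problem, Lewy--Stampacchia inequality]\label{lem.obs}
For $w\in X$ and $c\ge0$ there is $\rho$ with $0\le\rho\le w_+$ such that $G\rho\ge Gw-c$, with equality on $\{\rho>0\}$.
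\end{lem}

\begin{lem}\label{lem.ineq}
For $f\ge0$ and $\lambda,\ve>0$,
\begin{align}
|\{Gf>\lambda\}|_\Phi&\le C\big(\|f\|_X/\lambda\big)^q,\label{weak}\\
E(f)&\le C\ve^{2s}\|f\|_2^2+C\ve^{2s-N-2\gamma}\|f\|_X^2,\label{nash}\\
E(f)&\le C\|f\|_{2N/(N+2s)}^2.\label{hls}
\end{align}
The constant depends only on $N,s,\gamma,c_1$ and the constants in $\Phi\asymp\delta^\gamma$.
\end{lem}

\section{Weak dual solutions, uniqueness and initial traces}\label{sec.def}

\begin{defn}\label{def}
Let $0<T\le\infty$. A \emph{weak dual solution} in $Q_T$ is a function $u\in C((0,T);X)$ with $F(u)\in L^1_{\rm loc}((0,T);X)$ such that
\begin{equation}\label{dual}
Gu(t_0)-Gu(t_1)=\int_{t_0}^{t_1}F(u(t))\rd t\qquad\mbox{for }0<t_0<t_1<T .
\end{equation}
It has \emph{initial datum} $u_0\in X$ if $u(t)\to u_0$ in $X$ as $t\to0$.
\end{defn}

This is the integrated form of \cite[Definitions 4.1 and 4.2]{BV}, except that we ask only for local integrability in time. From now on ``solution'' means weak dual solution, and $U=Gu$. If $u\ge0$, then $U$ is nonincreasing in time, so the \emph{initial trace}
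\[
\tr u=\lim_{t\downarrow0}U(t)\in[0,\infty]
\]
always exists. If $u$ has an initial datum $u_0$, then $\tr u=Gu_0$.

\begin{thm}[Uniqueness]\label{thm.uniq}
Let $u,v$ be nonnegative solutions in $Q_T$ with $\tr u\le\tr v$. Then $Gu(t)\le Gv(t)$ for all $t\in(0,T)$. In particular, a nonnegative solution is determined by its trace.

For every $0\le u_0\in X$ there is exactly one nonnegative solution $S_tu_0$ with datum $u_0$, and $S_t$ is a semigroup of order-preserving contractions in $X$. Every nonnegative solution satisfies $u(\tau+t)=S_tu(\tau)$, and so extends to all positive times.
\end{thm}

The natural set of finite traces is the cone of integrable supermedian functions,
\[
\mathcal S=\{h\in X:\ h\ge0,\ P_th\le h\mbox{ for all }t>0\}.
\]

\begin{thm}[Classification of nonnegative solutions]\label{thm.trace}
Assume {\rm(K2)}.
\begin{enumerate}
\item[(i)] The trace of a nonnegative solution either belongs to $\mathcal S$ or is identically $+\infty$.
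\item[(ii)] If {\rm(S)} holds, every $h\in\mathcal S$ is the trace of exactly one nonnegative solution. Under {\rm(K4)}, condition {\rm(S)} is also necessary for this.
\item[(iii)] A nonnegative solution with trace $+\infty$ exists if and only if {\rm(O)} holds, and it is unique.
\end{enumerate}
\end{thm}

For the porous medium equation, the solution in (iii) is the separable one, known as the friendly giant. Traces can be turned into measures under a further condition on the linear operator:
\begin{enumerate}
\item[(M)] The functions $G\psi/\delta^\gamma$, $\psi\in C_c(\Omega)$, extend continuously to $\overline\Omega$ and are dense in $C(\overline\Omega)$.
\end{enumerate}
The density expresses the uniqueness of the Riesz--Martin representation. This is classical for the Laplacian, and for the restricted fractional Laplacian we refer to \cite{CS}.

\begin{cor}[Measure data]\label{cor.meas}
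Assume {\rm(K2)}, {\rm(M)} and {\rm(S)}. For each finite measure $\mu\ge0$ on $\overline\Omega$ there is exactly one nonnegative solution such that $\delta^\gamma u(t)\rd x\rightharpoonup\mu$ in $C(\overline\Omega)^*$ as $t\to0$. Every nonnegative solution with finite trace arises in this way.
\end{cor}

The measure may charge $\partial\Omega$, as in \cite{DK1}. Finally, the sign condition in Theorem \ref{thm.uniq} is essential.

\begin{thm}[Non-uniqueness without the sign condition]\label{thm.wild}
Let $F(u)=|u|^{m-1}u$ with $m>0$, $m\ne1$. Let $\bar u\ge0$ be a solution in $Q_T$ that is bounded on $J\times\Omega$, where $J=[t_1,t_2]\subset(0,T)$ and $t_1<t_2$. Then there are infinitely many solutions $u$ with $u,F(u)\in C(J;L^1(\Omega))$ that coincide with $\bar u$ for $t\notin(t_1,t_2)$.
\end{thm}

\noindent\textbf{Remarks.} (i) One may take $\bar u=0$. If $m>1$, every nonnegative solution is bounded at positive times by Theorem \ref{thm.abs}. So for every $0\le u_0\in X$, the problem of \cite[Definition 4.2]{BV} has infinitely many solutions, and exactly one of them is nonnegative.

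\noindent(ii) The proofs of these results are given in Sections \ref{sec.uniq}, \ref{sec.trace} and \ref{sec.wild}.

\section{Mild solutions and weighted estimates}\label{sec.mild}

\begin{prop}\label{prop.mild}
There is a semigroup $S_t$ of order-preserving contractions on the nonnegative cone of $X$ such that $u(t)=S_tu_0$ is a solution in $Q_\infty$ with datum $u_0$, and $S_t0=0$. If $u_0$ and $v_0$ are bounded, then $\|u(t)\|_\infty\le\|u_0\|_\infty$, the function $E(S_tu_0-S_tv_0)$ is nonincreasing, and for $l\ge0$ and $0\le t_0<t_1$
\begin{equation}\label{energy}
E\big((u(t_1)-l)_+\big)+2\int_{t_0}^{t_1}\!\!\int_\Omega(F(u)-F(l))_+(u-l)_+\le E\big((u(t_0)-l)_+\big).
\end{equation}
\end{prop}

\begin{proof}
We use the theorem of Brezis and Strauss \cite{BS}, which applies because $\A$ is $m$-accretive, sub-Markovian and has a bounded inverse in $L^1$. For $h>0$ and $f\in L^1$, it gives a unique $v\in L^1$ with $v+h\A F(v)=f$. The map $f\mapsto v$ is an order-preserving contraction in $L^1$ and increases no $L^p$ norm.

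Let $\tilde v$ correspond to $\tilde f$. Lemma \ref{lem.kato} with $\theta=\one_{\{v>\tilde v\}}$ gives
\begin{equation}\label{disc}
G(v-\tilde v)_++h\big(F(v)-F(\tilde v)\big)_+\le G(f-\tilde f)_+ .
\end{equation}
The same inequality holds when $\tilde v$ and $\tilde f$ are both replaced by a constant $l\ge0$: take $c=hF(l)$ in the lemma. If $\gamma>0$, integrating \eqref{disc} against $\delta^\gamma$ shows that $f\mapsto v$ is a contraction in $X$.

Let $f\ge0$ be bounded. As $h\to0$ we have $Gv=Gf-hF(v)\to Gf$ and $\|v\|_2\le\|f\|_2$, so $v\to f$ in $L^2$. Thus $f$ lies in the closure of the domain of $\A F$. By the Crandall--Liggett theorem \cite{CL}, the implicit scheme starting at $f$ converges in $L^1$, locally uniformly in time, to a continuous function $S_tf$. The iterates are uniformly bounded, so \eqref{dual} holds in the limit.

To get \eqref{energy}, multiply \eqref{disc}, in the version with the constant $l$, by $(v-l)_+$. Then use $2\int a\,Gb\le E(a)+E(b)$, sum over the time steps and pass to the limit. For two bounded solutions, \eqref{dual} gives
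\[
\frac{\rm d}{{\rm d}t}E(u-v)=-2\int_\Omega(u-v)(F(u)-F(v))\le0 .
\]
Finally, $S_t$ extends by density to all $0\le u_0\in X$. Since $S_t(u_0\wedge n)\uparrow S_tu_0$, identity \eqref{dual} follows by monotone convergence.
\end{proof}

By construction, $S_tu_0$ is the minimal solution of \cite{BV}.

\section{A maximum principle for potentials}\label{sec.mp}

The next result is the main tool of the paper. Formally, $w=\A W$ is nonnegative at a positive maximum of $W$. The difficulty is that $w$ and $\partial_tW$ are merely integrable.

\begin{prop}\label{prop.mp}
Let $c\ge0$, $w\in C((0,T);X)$ and $W=Gw$, and suppose that $\partial_tW=g\in L^1_{\rm loc}((0,T);X)$. Assume that for some constant $C$:
\begin{enumerate}
\item[(i)] $W\le C\Phi$, and $(W(t)-c)_+\to0$ in measure as $t\to0$;
\item[(ii)] $g\le0$ on $\{w>0,\ W>c\}$;
\item[(iii)] either $w\le C$, or else $g\le C$ and $w\in C([0,T);X)$.
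\end{enumerate}
Then $W\le c$.
\end{prop}

\begin{proof}
Fix $c'>c$ and let $K=\{C\Phi\ge c'\}$. The norm of $X$ controls that of $L^1(K)$.

\step{1}{An energy.} Let $\rho(t)$ be given by Lemma \ref{lem.obs} for $w(t)$ and $c'$. On $\{\rho(t)>0\}$ we have $W(t)-c'=G\rho(t)\ge0$. Therefore
\[
\rho(t)\le\chi(t):=w_+(t)\one_{\{W(t)\ge c'\}} .
\]
The function $\chi$ vanishes outside $K$, and $\chi g_+=0$ by (ii). Define
\[
j(t)=\tfrac12E(\rho(t))=\tfrac12\int\rho(t)(W(t)-c')\le\tfrac12\int_Kw_+(t)(W(t)-c')_+ .
\]
By (i), $j$ is locally bounded. In both cases of (iii), $w_+(t)$ is uniformly integrable on $K$ for small $t$. Hence $j(t)\to0$ as $t\to0$.

By monotone convergence, $2\int a\,Gb\le E(a)+E(b)$ holds for all measurable $a,b\ge0$. Together with $W(t)-c'\le G\rho(t)$, this shows that
\[
j(t)=\sup_\sigma\Big\{\int\sigma\,(W(t)-c')-\tfrac12E(\sigma)\Big\},
\]
where $\sigma\ge0$ is bounded and vanishes outside $K$. The supremum is approached by $\sigma=\rho(t)\wedge n$. So $j$ is lower semicontinuous, and in particular measurable.

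\step{2}{The energy does not increase.} Let $g^h(t)=h^{-1}\int_{t-h}^tg_+\rd\tau$. On $\{\rho(t)>0\}$,
\[
G\rho(t)=W(t)-c'\le W(t-h)-c'+hg^h(t)\le G\rho(t-h)+hg^h(t).
\]
Multiplying by $\rho(t)$ and integrating gives $2j(t)\le j(t)+j(t-h)+h\int\chi(t)g^h(t)$. Hence, for $h<t_0<t_1<T$,
\[
\frac1h\int_{t_1-h}^{t_1}j-\frac1h\int_{t_0-h}^{t_0}j\le\int_{t_0}^{t_1}\!\!\int_K\chi\,g^h .
\]
As $h\to0$ we have $g^h\to g_+$ in $L^1((t_0,t_1)\times K)$. By (iii), either $\chi$ is bounded, or $\chi$ is integrable and the $g^h$ are uniformly bounded. In both cases the right-hand side tends to $\iint\chi g_+=0$.

Thus $j(t_1)\le j(t_0)$ at Lebesgue points of $j$. Letting $t_0\to0$ gives $j=0$ almost everywhere. Then $\rho(t)=0$ and $W(t)\le c'$ for almost every $t$, and for every $t$ by continuity. Let $c'\downarrow c$.
\end{proof}

\begin{cor}[Separable subsolutions]\label{cor.sub}
Let $0\le v\in X$, and let $y\in C^1([0,\tau])$ be nonnegative and nonincreasing with $y(0)=1$. Suppose that $F(y(t)v)\le-y'(t)Gv$ on $\{v>0\}$. If $u\ge0$ is a solution in $Q_T$, $T>\tau$, with $\tr u\ge Gv$, then $U(t)\ge y(t)Gv$ for $0<t\le\tau$.
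\end{cor}

\begin{proof}
Let $f=v\wedge n\Phi$ and $w=yv-(v-f)-u$. Then $w\le f$, $W\le Gf\le C\Phi$ and $W(t)\le Gv-U(t)$. Where $w>0$ we have $0\le u<yv$, so $g=y'Gv+F(u)\le0$. Proposition \ref{prop.mp} gives $W\le0$. Let $n\to\infty$.
\end{proof}

\section{Proof of uniqueness}\label{sec.uniq}

\begin{proof}[Proof of Theorem \ref{thm.uniq}]
Let $u$ be a nonnegative solution.

\step{1}{Lower bound. If $f\in\mathcal D$ and $Gf\le\tr u$, then $GS_tf\le U(t)$.}
Take $w=S_tf-u$. Then $w\le\|f\|_\infty$ and $W\le Gf\le C\Phi$. Moreover $W_+(t)\le(Gf-U(t))_+\to0$ as $t\to0$. On $\{w>0\}$ we have $g=F(u)-F(S_tf)\le0$. Apply Proposition \ref{prop.mp} with $c=0$.

\step{2}{Upper bound. If $\tau>0$, $f\in\mathcal D$ and $f\le u(\tau)$, then}
\[
U(\tau+t)\le GS_tf+G(u(\tau)-f).
\]
Take $w(t)=u(\tau+t)-S_tf-(u(\tau)-f)$, which is continuous up to $t=0$ and vanishes there. Since $U(\tau+t)\le U(\tau)$, we have $W\le Gf\le C\Phi$. The function $g=F(S_tf)-F(u(\tau+t))$ is at most $F(\|f\|_\infty)$, and it is nonpositive on $\{w>0\}$. Apply Proposition \ref{prop.mp}, now with the second alternative in (iii).

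\step{3}{Conclusion.} Let $f_n=u(\tau)\wedge n\Phi$. Step 1, applied to $u(\tau+\cdot)$, and Step 2 give
\[
0\le U(\tau+t)-GS_tf_n\le G(u(\tau)-f_n)\to0 .
\]
So $u(\tau+t)=S_tu(\tau)$. If $\tr u\le\tr v$, then $Gf_n\le U(\tau)\le\tr v$, and Step 1 applied to $v$ gives $GS_tf_n\le Gv(t)$. Letting $n\to\infty$ and then $\tau\to0$, we obtain $U(t)\le Gv(t)$. The other assertions follow from Proposition \ref{prop.mild} and the injectivity of $G$.
\end{proof}

\section{Smoothing effects}\label{sec.smooth}

\begin{thm}[Weighted $L^1$--$L^\infty$ smoothing effect]\label{thm.smooth}
There is a constant $K$, depending on $\A$ and $\Omega$ but not on $F$, with the following property. If $0\le u_0\in X$, $k>0$ and $I_q(k)<\infty$, then
\begin{equation}\label{smooth}
\|S_tu_0\|_\infty\le Kk\qquad\mbox{for all }t\ge K\,\|u_0\|_X^{\frac{2s}{N+\gamma}}\,I_q(k)^{1/q}.
\end{equation}
In particular, under {\rm(S)} every nonnegative solution is bounded at positive times.
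\end{thm}

\begin{thm}[Optimality]\label{thm.sharp}
Assume {\rm(K4)}, and suppose that {\rm(S)} fails.
\begin{enumerate}
\item[(i)] For every $\tau>0$ there are data $u_0\ge0$, arbitrarily small in $X$, such that $S_tu_0$ is unbounded for every $t\in(0,\tau)$.
\item[(ii)] Some $h\in\mathcal S$ is not the trace of a nonnegative solution in any $Q_T$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} (i) For $F(u)=u^m$, condition (S) means $m>(N+\gamma-2s)/(N+\gamma)$, and \eqref{smooth} becomes
\[
\|u(t)\|_\infty\le C\,\|u_0\|_X^{2s\vartheta}\,t^{-(N+\gamma)\vartheta},\qquad\vartheta=\frac1{2s+(N+\gamma)(m-1)} .
\]
For $m>1$ this is the estimate of \cite{BV}. For the Laplacian, the weighted estimate of \cite{BII} needs $m>(N-1)/N$ for data in $X$, see \cite[Section 4]{BF}. The optimal range is therefore the larger one $m>(N-1)/(N+1)$.

\noindent(ii) The theorem covers nonlinearities with flat parts, such as the Stefan nonlinearity $F(u)=(u-1)_+$.

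\subsection{Proof of the smoothing effect}

\step{0}{Normalization.} By monotone approximation we may assume that $0\ne u_0\in\mathcal D$. Then $u$ is bounded and $U\le C\Phi$. Put $M=\|u_0\|_X$, $R=(M/k)^{1/D}$ and $t_*=M^{2s/D}I_q(k)^{1/q}$. The function $u(t_*t,Rx)/k$ solves the problem in $\Omega/R$ with kernel, weight and nonlinearity
\[
R^{N-2s}\K(Rx,Ry),\qquad R^{-\gamma}\Phi(Rx),\qquad t_*k^{-1}R^{-2s}F(kr).
\]
This change does not affect the constants of Lemma \ref{lem.ineq}, which are the only ones used below. So we may assume that
\[
\|u(t)\|_X\le1\quad\mbox{for all }t,\qquad I_q(1)=1,
\]
and we must show that $u\le C$ after a time $C$. Let $\alpha=1/q$. Since $F$ is monotone, $I_q(1)=1$ implies
\begin{equation}\label{Flow}
F(r)\ge(r-1)_+^\alpha\qquad\mbox{for }r\ge0.
\end{equation}

\step{1}{The potential becomes bounded.} Suppose that $U(t_0)\le c+G\nu$, where $c\ge0$ and $\nu\ge0$ is bounded. For $\tau>0$ define the bounded function
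\[
\nu'=\beta(G\nu/\tau)\,\one_{\{G\nu>\tau\}},\qquad\beta(y)=\min\{r\ge0:F(r)\ge y\}.
\]
We claim that
\begin{equation}\label{claim}
U(t_0+\tau)\le c+\tau+G\nu',\qquad\|\nu'\|_X\le C\big(\|\nu\|_X/\tau\big)^q .
\end{equation}
For the first inequality, apply Proposition \ref{prop.mp} on $(0,\tau)$ to $w=u(t_0+t)-\nu'-(1-t/\tau)\nu$, with $c+\tau$ in place of $c$. Conditions (i) and (iii) are clear. Where $W>c+\tau$ we have $G\nu>\tau$, because $W\le U(t_0)\le c+G\nu$. If also $w>0$, then $u>\beta(G\nu/\tau)$, and so $g=G\nu/\tau-F(u)\le0$. This is condition (ii). The second inequality follows from \eqref{weak}:
\[
\|\nu'\|_X=\int_0^\infty\big|\{G\nu>\tau\max(1,F(r))\}\big|_\Phi\rd r\le C\big(\|\nu\|_X/\tau\big)^q\,(1+I_q(1)).
\]

Now iterate \eqref{claim}, starting from $t_0=0$, $c=0$ and $\nu_0=u_0$, with $\tau_n=A2^{-n}$. We get $U(2A)\le2A+G\nu_n$ for all $n$, and $\|\nu_{n+1}\|_X\le C(2^n\|\nu_n\|_X/A)^q$. Since $q>1$, we have $\|\nu_n\|_X\to0$ if $A$ is a large enough constant. Therefore $U(t)\le2A$ for $t\ge2A$.

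\step{2}{A level above which $F$ is nondegenerate.} By \eqref{Flow}, the function $F(r)-r^\alpha/2$ attains its minimum over $[0,\infty)$ at some point $\ell$. The minimum is nonpositive, so $(\ell-1)_+^\alpha\le\ell^\alpha/2$ and $\ell\le2$. For $r\ge0$, minimality and concavity give
\begin{equation}\label{level}
F(\ell+r)-F(\ell)\ge\tfrac12\big((\ell+r)^\alpha-\ell^\alpha\big)\ge\tfrac12\big((2+r)^\alpha-2^\alpha\big)\ge c\min(r,r^\alpha).
\end{equation}

\step{3}{The energy above that level becomes bounded.} For $t\ge2A$ let
\[
\nu=(u(t)-\ell)_+,\qquad b(t)=E(\nu),\qquad Z(t)=\int\nu\min(\nu,\nu^\alpha).
\]
For $H\ge1$, split $\nu$ into $\nu_1=\nu\one_{\{\nu\le H\}}$ and $\nu_2=\nu-\nu_1$. By Step 1, $E(\nu_2)\le2A\|\nu_2\|_1\le CH^{-\alpha}Z$. Also $\|\nu_1\|_2^2\le H^{1-\alpha}Z$. Using \eqref{nash} for $\nu_1$ with $\ve^{2s}=1/H$, we obtain
\[
b\le2E(\nu_1)+2E(\nu_2)\le C_1H^{-\alpha}Z+C_1H^{\eta},\qquad\eta=\frac{N+2\gamma-2s}{2s}>0 .
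\]
If $b\ge2C_1$, choose $H^\eta=b/(2C_1)$. This gives $Z\ge c\,b^{1+\alpha/\eta}$. By \eqref{energy} and \eqref{level}, as long as $b\ge2C_1$,
\[
b(t_1)+c\int_{t_0}^{t_1}b^{1+\alpha/\eta}\rd t\le b(t_0).
\]
The function $b$ is continuous and nonincreasing, and it falls from $2^{j+1}C_1$ to $2^jC_1$, $j\ge1$, in a time at most $C2^{-j\alpha/\eta}$. These times are summable. So $b(T_0)\le2C_1$ for a constant $T_0$.

\step{4}{De Giorgi iteration.} Choose levels $\ell=l_0<l_1<\dots$ with $F(l_n)=F(\ell)+1-2^{-n}$. By \eqref{level}, they converge to some $l_\infty\le C$. Let $p=2N/(N+2s)$, and note that $0<p-1\le\alpha$.

On $\{u>l_{n+1}\}$, the quantity $y=F(u)-F(\ell)$ is at least $1-2^{-n-1}$. Hence $F(u)-F(l_n)\ge2^{-n-1}y$ there. Moreover $y\ge c(u-\ell)^{p-1}$, by \eqref{level} and $y\ge1/2$. Together with \eqref{hls}, this gives
\[
\int(F(u)-F(l_n))_+(u-l_n)_+\ge c\,2^{-n}\int(u-l_{n+1})_+^p\ge c\,2^{-n}E\big((u-l_{n+1})_+\big)^{p/2}.
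\]
Let $T_{n+1}=T_n+A'2^{-n}$ and $b_n=E((u(T_n)-l_n)_+)$. By \eqref{energy}, the right-hand side above is nonincreasing in time, and
\[
cA'4^{-n}b_{n+1}^{p/2}\le b_n,\qquad b_0\le2C_1 .
\]
Since $p<2$, we have $b_n\to0$ if $A'$ is a large enough constant. Thus $u(t)\le l_\infty$ for $t\ge T_0+2A'$, which proves \eqref{smooth}. The last assertion of the theorem follows from Theorem \ref{thm.uniq}, because (S) implies $I_q(k)\to0$ as $k\to\infty$.\qed

\subsection{Proof of optimality}

\step{1}{Bumps near the boundary.} Fix $\xi\in\partial\Omega$, with inner normal $\mathbf n$. For small $r$, let $B(r)$ be the ball of radius $r$ centred at $\xi+2r\mathbf n$. On it we have $r\le\delta\le3r$. Put $\psi_r=r^{-D}\one_{B(r)}$, so that $\|\psi_r\|_X\asymp1$. Then
\begin{equation}\label{bump}
G\psi_r(x)\asymp\delta(x)^\gamma\big(|x-\xi|+r\big)^{2s-N-2\gamma}.
\end{equation}
This follows from (K4) in three cases, with $y\in B(r)$. If $|x-\xi|\ge6r$, then $|x-y|\asymp|x-\xi|$. If $|x-\xi|<6r$ and $\delta(x)<r/2$, then $|x-y|\asymp r$. In the remaining case, both boundary factors of $\K_\gamma$ are comparable to $1$. In particular there is $c_*>0$ such that $G\psi_{r'}\ge c_*r^{2s-D}$ on $B(r)$ whenever $r'\le r$.

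\step{2}{A singular subsolution.} Fix $\tau,A>0$, a large integer $j_0$, and $\ve\in(0,1)$ with $2(1-\ve)^{q-1}>1$. Starting from $A_{j_0}=A$, define
\[
\mu_j=\min\Big\{\ve A_j,\ 2^j\Big(\frac{c_*A_j}{\tau F(2^{j+1})}\Big)^q\Big\},\qquad A_{j+1}=A_j-\mu_j,\qquad r_j=(2^{-j}\mu_j)^{1/D}.
\]
The radii $r_j$ are nonincreasing, and $r_j^D\le2^{-j}A$. Since (S) fails, $\sum_j2^jF(2^{j+1})^{-q}=\infty$. If $A_j$ did not tend to $0$, then $\sum\mu_j$ would diverge, which is impossible. Hence $A_j=\sum_{i\ge j}\mu_i$. Let
\[
v=\sum_{j\ge j_0}\mu_j\psi_{r_j}=\sum_{j\ge j_0}2^j\one_{B(r_j)},\qquad\|v\|_X\asymp A .
\]
On $B(r_j)$, Step 1 gives
\[
Gv\ge c_*A_jr_j^{2s-D}=c_*A_j(2^j/\mu_j)^{1/q}\ge\max\big\{\tau F(2^{j+1}),\ c_*(2^jA_j^{q-1})^{1/q}\big\}.
\]
As $A_j\ge A(1-\ve)^{j-j_0}$, the function $Gv$ is unbounded. Each point lies in finitely many of the balls. If $j$ is the largest index with $x\in B(r_j)$, then $v(x)\le2^{j+1}$. So $F(v)\le Gv/\tau$. By Corollary \ref{cor.sub} with $y=1-t/\tau$, every nonnegative solution in $Q_T$, $T>\tau$, with $\tr u\ge Gv$ satisfies
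\begin{equation}\label{persist}
U(t)\ge(1-t/\tau)\,Gv\qquad\mbox{for }0<t<\tau .
\end{equation}
Taking $u_0=v$ proves (i).

\step{3}{A trace that is not attained.} Let $h=\liminf_nG\psi_{1/n}$. By \eqref{GP} and Fatou's lemma, $h\in\mathcal S$. By \eqref{bump}, $h\asymp\delta^\gamma|x-\xi|^{2s-N-2\gamma}$. We can therefore fix $A$ so small that $Gv\le h$ for every large $j_0$.

Suppose that $\tr u=h$ for a nonnegative solution in $Q_T$, and take $\tau<T$. Letting $j_0\to\infty$ in \eqref{persist} and using \eqref{bump}, we find $U(\tau/2)\ge ch$. Multiply by $r^{N+2\gamma-2s}\psi_r$ and integrate:
\[
\int u(\tau/2)\,r^{N+2\gamma-2s}\,G\psi_r\ge c'>0 .
\]
By \eqref{bump}, $r^{N+2\gamma-2s}G\psi_r$ is bounded by $C\delta^\gamma$ and tends to $0$ pointwise as $r\to0$. Since $u(\tau/2)\in X$, this contradicts dominated convergence.\qed

\section{Absolute upper bounds}\label{sec.abs}

\begin{thm}[Absolute upper bound]\label{thm.abs}
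There is a constant $K$, independent of $F$, such that the following hold for all $k,t>0$.
\begin{enumerate}
\item[(i)] If $t\ge KI_1(k)$, then every nonnegative solution satisfies $\|u(t)\|_\infty\le Kk$.
\item[(ii)] Assume {\rm(K2)}. If $t<I_1(k)/K$, then some nonnegative solution with bounded datum satisfies $\|u(t)\|_\infty\ge k/K$.
\end{enumerate}
Thus, under {\rm(K2)}, a bound independent of the data exists if and only if {\rm(O)} holds.
\end{thm}

\noindent\textbf{Remark.} For $F(u)=u^m$, $m>1$, part (i) is the bound $Ct^{-1/(m-1)}$ of \cite{BV}. For $F(u)=u\log^a(1+u)$, an absolute bound exists exactly when $a>1$.

\begin{proof}
(i) By Theorem \ref{thm.uniq} and monotone approximation, it suffices to consider bounded data. Let $K_0$ be the constant of Theorem \ref{thm.smooth}, and put $k_j=2^jk$ and $\alpha=1/q$. If $\|u(t_0)\|_\infty\le K_0k_{j+1}$, then $\|u(t_0)\|_X\le Ck_j$. By \eqref{smooth}, $\|u\|_\infty\le K_0k_j$ after a further time
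\[
Ck_j^{1-\alpha}I_q(k_j)^\alpha\le Ck_j^{1-\alpha}\sum_{i\ge j}\frac{k_i^\alpha}{F(k_i)} .
\]
Here we used $I_q(k_j)\le\sum_{i\ge j}k_iF(k_i)^{-q}$. The sum of these times over $j\ge1$ is at most
\[
C\sum_{i\ge1}\frac{k_i}{F(k_i)}\le2C\,I_1(k).
\]
After this time, $\|u\|_\infty\le K_0k_1$ whatever the datum.

(ii) Fix a ball $B\Subset\Omega$. By (K2), $G\one_B\ge c_B>0$ on $B$. Let $t<c_BI_1(k)$. If $F(k)>0$, choose $R$ so large that the solution of $c_BY'=-F(Y)$, $Y(0)=R$, satisfies $Y\ge k$ on $[0,t]$. If $F(k)=0$, take $Y\equiv R=k$. Corollary \ref{cor.sub}, with $v=R\one_B$ and $y=Y/R$, shows that
\begin{equation}\label{lower}
U(t)\ge k\,G\one_B\qquad\mbox{whenever }\tr u\ge R\,G\one_B .
\end{equation}
Hence $u_0=R\one_B$ gives $\|u(t)\|_\infty\ge c_Bk/\|G1\|_\infty$.
\end{proof}

\section{Proof of the classification}\label{sec.trace}

\begin{proof}[Proof of Theorem \ref{thm.trace}]
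All uniqueness statements are contained in Theorem \ref{thm.uniq}.

\step{1}{The alternative.} The norm $\|u(t)\|_X=\int U(t)\delta^\gamma$ is nonincreasing. If it is unbounded, then $U(t)\ge c\,\delta^\gamma\|u(t)\|_X$ by (K2), and so $\tr u\equiv\infty$. Otherwise $U(t)\to\tr u$ in $X$. Since $U(t)\in\mathcal S$ by \eqref{GP}, we get $\tr u\in\mathcal S$. This proves (i).

\step{2}{Existence.} Given $h\in\mathcal S$, let $f_n=n(h-P_{1/n}h)\ge0$. By \eqref{GP}, $Gf_n\uparrow h$, and hence $\|f_n\|_X\le\int h\delta^\gamma$. For $h\equiv\infty$, let $f_n=n\delta^\gamma$. Put $u_n(t)=S_tf_n$.

Fix $\tau>0$. The sequence $u_n(\tau)$ is bounded in $L^\infty$. This follows from Theorem \ref{thm.smooth} under (S) in the first case, and from Theorem \ref{thm.abs} under (O) in the second. By Theorem \ref{thm.uniq}, $Gu_n(\tau)$ increases with $n$, so it converges in $L^2$. Therefore $u_n(\tau)$ converges weakly$^*$ to a bounded function $u(\tau)\ge0$, and $E(u_n(\tau)-u(\tau))\to0$.

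By Proposition \ref{prop.mild}, $E(u_n(\tau+t)-S_tu(\tau))\to0$ as well. So $u(\tau+t)=S_tu(\tau)$, and $u$ is a solution. Letting $t\to0$ in $Gu_n(t)\le U(t)\le h$ gives $Gf_n\le\tr u\le h$. Thus $\tr u=h$.

\step{3}{Necessity.} The necessity of (S) is Theorem \ref{thm.sharp}(ii). If (O) fails and $\tr u\equiv\infty$, then \eqref{lower} holds for every $k$. This contradicts $U(t)\in X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.meas}]
Let $\tr u=h\in\mathcal S$. The measures $\delta^\gamma u(t)\rd x$ have bounded mass, and $\int u(t)G\psi\to\int h\psi$ for $\psi\in C_c(\Omega)$. By (M), they converge weakly$^*$ to the only measure $\mu$ such that
\begin{equation}\label{martin}
\int_\Omega h\psi\rd x=\int_{\overline\Omega}\frac{G\psi}{\delta^\gamma}\rd\mu\qquad\mbox{for all }\psi\in C_c(\Omega).
\end{equation}
Weak$^*$ convergence forces the trace to be finite, and by \eqref{martin} the limit $\mu$ determines $h$. This gives uniqueness.

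Given $\mu$, choose bounded $f_n\ge0$ with $\delta^\gamma f_n\rd x\rightharpoonup\mu$. By \eqref{weak}, the sequence $Gf_n$ is uniformly integrable in $X$. A subsequence converges weakly to some $h$ in the closed convex set $\mathcal S$, and $h$ satisfies \eqref{martin}. Apply Theorem \ref{thm.trace}(ii).
\end{proof}

\section{Non-uniqueness of solutions of either sign}\label{sec.wild}

We prove Theorem \ref{thm.wild} by splitting the equation into a linear relation, $\partial_tGu=-z$, and a pointwise constraint, $z=F(u)$. Fast oscillations in space change $u$ and hardly affect $z$. Fast oscillations in time do the opposite.

Let $p=\max\{m,1/m\}>1$ and $\varphi(r)=|r|^{p-1}r$. Write $\sigma=(a,b)$ for $(u,z)$ if $m>1$, and for $(z,u)$ if $m<1$. In both cases the constraint says that the defect
\[
e(a,b)=|b-\varphi(a)|
\]
vanishes. Let $\mathcal X$ be the closed affine subspace of $C(J;L^p(\Omega)\times L^1(\Omega))$ formed by the pairs with $\partial_tGu=-z$ and $(u,z)=(\bar u,F(\bar u))$ at $t_1$ and $t_2$. An element of $\mathcal X$ with zero defect, continued by $\bar u$ outside $J$, is a solution.

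\subsection{Two splittings in the plane}

Fix $\kappa\ge2$ so large that
\[
\theta:=\frac{\kappa+1}{\kappa+2}\cdot\frac{\kappa^p+2^p}{\kappa^p+1}=\Big(1-\frac1{\kappa+2}\Big)\Big(1+\frac{2^p-1}{\kappa^p+1}\Big)<1 .
\]
This is possible because $p>1$. We define two random moves with mean zero. Points with $e=0$ stay fixed, and the moves are odd under $\sigma\mapsto-\sigma$. So it suffices to describe them when $b>\varphi(a)$.
\begin{enumerate}
\item Let $a^*=\varphi^{-1}(b)$ and $\alpha=2\max\{|a|,|a^*|/\kappa\}$. Replace $a$ by $-\alpha$ with probability $\pi_1=(a^*-a)/(a^*+\alpha)$, and by $a^*$ otherwise.
\item Let $\beta=\max\{\kappa^p|a|^p,|b|\}$. Replace $b$ by $\beta$ with probability $\pi_2=(b-\varphi(a))/(\beta-\varphi(a))$, and by $\varphi(a)$ otherwise.
\end{enumerate}
We realize move $i$ on $\TT=\RR/\mathbb Z$, with the first outcome occurring for $\omega\in[0,\pi_i)$. Let $d_i(\sigma,\omega)$ be the increment, and let $T_if(\sigma)$ be the mean value of $f$ after the move.

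We have $a^*+\alpha\asymp\alpha$, $b+\alpha^p\asymp\alpha^p$ and $e\asymp(a^*-a)\alpha^{p-1}$, with constants depending on $\kappa$ and $p$. Consequently
\begin{equation}\label{cost}
\Delta:=T_1e=\pi_1(b+\alpha^p)\asymp e,\qquad T_2e=e,\qquad\int_\TT|d_1|^p\rd\omega+\int_\TT|d_2|\rd\omega\le Ce .
\end{equation}
All parameters are continuous on $\{e>0\}$. By \eqref{cost}, $d_1$ and $d_2$ are therefore continuous maps from $\RR^2$ to $L^p(\TT)$ and $L^1(\TT)$ respectively. Likewise, $\Delta$ and $T_2\Delta$ are continuous and comparable to $e$.

After move 1 followed by move 2, the point either has zero defect or is of the form $\pm(-\rho,\kappa^p\rho^p)$ with $\rho>0$. At the point $(-\rho,\kappa^p\rho^p)$ we have $\alpha=2\rho$ and $\pi_1=(\kappa+1)/(\kappa+2)$, so $\Delta=\theta e$. It follows that on all of $\RR^2$
\begin{equation}\label{decay}
T_1T_2\Delta=\theta\,T_1T_2e=\theta\Delta .
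\end{equation}

\subsection{Realization of the splittings}

\begin{lem}\label{lem.osc}
Let $\sigma\in\mathcal X$, $i\in\{1,2\}$ and $\ve>0$, and let $f$ be continuous with $0\le f\le Ce$. There is $\sigma'\in\mathcal X$ such that, at every $t\in J$,
\begin{gather*}
\int_\Omega f(\sigma')\le\int_\Omega T_if(\sigma)+\ve,\qquad\|G(u'-u)\|_1\le\ve,\\
\|a'-a\|_p^p+\|b'-b\|_1\le C\int_\Omega e(\sigma)+\ve .
\end{gather*}
\end{lem}

\begin{proof}
Let $r=p$ if $i=1$, and $r=1$ if $i=2$. Write $\sigma\oplus d$ for the result of adding $d$ to the $i$-th component of $\sigma$.

\step{1}{Averaging.} The function $d(t,x,\omega)=d_i(\sigma(t,x),\omega)$ belongs to $C(J;L^r(\Omega\times\TT))$. It has zero mean in $\omega$ and vanishes at $t_1$ and $t_2$. So it is a limit, in that space, of finite sums
\[
\tilde d=\sum_j\phi_j(t)g_j(x)h_j(\omega),
\]
where $\phi_j\in C_c^\infty(t_1,t_2)$, $g_j\in L^\infty(\Omega)$, and each $h_j$ is a sine or cosine of nonzero frequency. Since $f\le C(|a|^p+|b|)$, we can fix $\tilde d$ so that replacing $d$ by $\tilde d$ changes $\iint f(\sigma\oplus d)$ and $\iint|d|^r$ by less than $\ve/3$, for all $t$.

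Put $d_{n,\tau}(t,x)=\tilde d(t,x,nx_1+\tau)$. As $n\to\infty$, periodic averaging gives
\[
\int_\Omega f(\sigma\oplus d_{n,\tau})\to\int_\Omega\int_\TT f(\sigma\oplus\tilde d),\qquad\int_\Omega|d_{n,\tau}|^r\to\int_\Omega\int_\TT|\tilde d|^r .
\]
The convergence is uniform in $t$ and $\tau$, because $f(\sigma\oplus\tilde d)$ and $|\tilde d|^r$ lie in $C(J;L^1(\Omega;C(\TT)))$.

The functions $d_{n,\tau}$ are uniformly bounded. By uniform integrability, a perturbation of $\sigma\oplus d_{n,\tau}$ that is small in $L^p\times L^1$ changes the integrals in the statement uniformly little. In view of \eqref{cost}, it remains to find, for some large $n$ and some $\tau=\tau(t)$, such a perturbation that lies in $\mathcal X$ and makes $G(u'-u)$ small.

\step{2}{The component to be split is $u$.} Take $u'=u+d_{n,0}$ and $z'=z-G\partial_td_{n,0}$. The functions $g_j(x)h_j(nx_1)$ tend to $0$ weakly$^*$ in $L^\infty$. So their potentials tend to $0$ boundedly and almost everywhere. Hence $z'-z$ and $G(u'-u)$ tend to $0$ in $C(J;L^p)$.

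\step{3}{The component to be split is $z$.} Fix a large $n$ and take $\tau=\lambda t$. By the addition formulas, and after relabelling,
\[
d_{n,\lambda t}=\sum_j\phi_j(t)\tilde g_j(x)h_j(\lambda t),
\]
with bounded $\tilde g_j$ that do not depend on $\lambda$. Since $G$ is symmetric and injective, $G(L^\infty)$ is dense in $L^r$. Choose $\chi_j\in L^\infty$ with $G\chi_j$ close to $\tilde g_j$ in $L^r$, and let $H_j$ be a periodic primitive of $h_j$. Set
\[
u'=u-\frac1\lambda\sum_j\phi_j(t)\chi_jH_j(\lambda t),\qquad z'=z-G\partial_t(u'-u).
\]
Then $u'-u=O(1/\lambda)$ and $z'=z+\sum_j\phi_j\,G\chi_j\,h_j(\lambda t)+O(1/\lambda)$, uniformly. Take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wild}]
Let $\sigma_0\in\mathcal X$ and $\ve>0$. Given $\sigma_n$, apply Lemma \ref{lem.osc} twice with tolerance $\ve\theta^n$: first with $i=1$ and $f=T_2\Delta$, then with $i=2$ and $f=\Delta$. Call the result $\sigma_{n+1}$. By \eqref{decay}, the numbers $\Delta_n=\sup_t\int\Delta(\sigma_n)$ satisfy
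\[
\Delta_{n+1}\le\theta\Delta_n+2\ve\theta^n,
\]
so $\Delta_n\le C(n+1)\theta^n$. Since $e\asymp\Delta\asymp T_2\Delta$, the last estimate of the lemma shows that the increments $\sigma_{n+1}-\sigma_n$ are summable in $C(J;L^p\times L^1)$. The limit lies in $\mathcal X$ and has zero defect, so it defines a solution $u$. Its potential is within $2\ve/(1-\theta)$, in $C(J;L^1)$, of the potential of the starting pair.

Fix $0\ne\phi\in C_c^\infty(t_1,t_2)$, and start from the pairs $\big(\bar u+j\phi,\ F(\bar u)-j\phi'\,G1\big)$, $j\in\mathbb N$. If $\ve$ is small, the resulting solutions are all different.
\end{proof}

\section{Appendix. Proofs of the linear lemmas}

\begin{proof}[Proof of Lemma \ref{lem.lin}]
Let $R_\lambda=(\lambda+\A)^{-1}$. Applying $G$ to $(\lambda+\A)R_\lambda=I$ gives $R_\lambda=(I+\lambda G)^{-1}G$ for small $\lambda>0$. Hence $G=R_\lambda(I+\lambda G)$ and $\A G=I$. Now \eqref{GP} follows for $f\in L^1$.

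By interpolation, $P_t$ is a contraction semigroup on $L^2$. The formula for $R_\lambda$ shows that its generator is self-adjoint. So $P_t$ is symmetric and $G$ is positive definite. Since $P_t\Phi\le\Phi$, symmetry shows that $P_t$ is a contraction in $X$. Strong continuity and \eqref{GP} extend to $X$ by density. If $Gf=0$, dividing \eqref{GP} by $t$ and letting $t\to0$ gives $f=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.kato}]
Let $z=Gf$ and $y=(z-c)_+=\theta(z-c)$. We have $P_ty\ge0$ and $P_ty\ge P_tz-c$. So $P_ty\ge\theta(P_tz-c)$, that is,
\[
y-P_ty\le\theta(z-P_tz).
\]
Apply $t^{-1}G$ and let $t\to0$. The left-hand side tends to $y$ by \eqref{GP}, and the right-hand side tends to $G(\theta f)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.obs}]
Suppose first that $w$ is bounded. Let $\rho$ minimize $\frac12E(\rho-w)+c\int\rho$ over the set $\{0\le\rho\le w_+\}$, which is convex and weakly compact in $L^2$. Put $Q=G(\rho-w)+c$. By minimality, $Q\le0$ where $\rho>0$, and $Q\ge0$ where $\rho<w_+$. In particular $w-\rho\le0$ on $\{Q<0\}=\{G(w-\rho)>c\}$. Lemma \ref{lem.kato} then gives $Q\ge0$, and so $Q=0$ on $\{\rho>0\}$.

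For general $w$, apply this to the truncations $w_n=\max\{-n,\min\{w,n\}\}$. Write $\rho_n=\theta_nw_+$, with $0\le\theta_n\le1$ and $\theta_n=0$ on $\{w\le0\}$. Along a subsequence, $\theta_n\rightharpoonup\theta$ weakly$^*$ in $L^\infty$. Put $\rho=\theta w_+$. Then $Q_n\to Q$ at every point where $G|w|<\infty$, hence almost everywhere. Therefore $Q\ge0$, and $\int\theta\,(Q\wedge1)=\lim\int\theta_n(Q_n\wedge1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.ineq}]
We split the kernel at $|x-y|=\ve$. For a measurable set $B$, use \eqref{ker} on the near part and $\K(x,y)\le C\Phi(x)|x-y|^{2s-D}$ on the far part. This gives
\[
G(\Phi\one_B)\le C\Phi\big(\ve^{2s}+\ve^{2s-D}|B|_\Phi\big).
\]
Choose $\ve^D=|B|_\Phi$ and $B=\{Gf>\lambda\}$. Then
\[
\lambda|B|_\Phi\le\int f\,G(\Phi\one_B)\le C\|f\|_X|B|_\Phi^{2s/D},
\]
which is \eqref{weak}. For \eqref{nash}, use Young's convolution inequality on the near part, and $\K(x,y)\le C\ve^{2s-N-2\gamma}\Phi(x)\Phi(y)$ on the far part. Finally, \eqref{hls} follows from (K1) and the Hardy--Littlewood--Sobolev inequality.
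\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ \textbf{Results for minimal solutions.} By Theorem \ref{thm.uniq}, for symmetric operators, the estimates proved for nonnegative minimal solutions in \cite{BV,BII,BFM,HJX} hold for all nonnegative weak dual solutions with the same data.

\smallskip\noindent$\bullet$ \textbf{Symmetry.} It is used in an essential way in Proposition \ref{prop.mp}. The examples with drift terms listed in \cite{BV} are not covered.

\smallskip\noindent$\bullet$ \textbf{Traces when {\rm(S)} fails.} Uniqueness still holds, but under (K4) some elements of $\mathcal S$ are not traces. We do not characterize those that are.

\smallskip\noindent$\bullet$ \textbf{Solutions of either sign.} For $m>1$, Theorem \ref{thm.wild} shows that uniqueness fails in $C([0,T];L^m(\Omega))$. It holds in $L^{m+1}(Q_T)$ by the classical energy argument. We do not determine the exact threshold.

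\end{document}
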